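\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=410pt, totalheight=620pt]{geometry}
\newcommand{\g}{{\bf g}}
\newcommand{\h}{{\bf h}}
\newcommand{\n}{{\bf n}}
\newcommand{\bi}{{\bf i}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Oi}{{\mathcal O}_{int}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\begin{document}
\title{The Tannaka reconstruction of Kac-Moody groups for arbitrary Cartan matrices and arbitrary fields}
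\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For a symmetrizable Kac-Moody algebra in characteristic zero, C. Mokler determined the Tannaka monoid of the integrable modules in the category $\mathcal O$, taken with their full duals. Its unit group is the formal Kac-Moody group, and its Lie algebra is the formal Kac-Moody algebra. We prove his theorem for every generalized Cartan matrix and over every field. Complete reducibility is not available in this generality. We replace it by a divisibility theorem for Pl\"ucker coordinates and a Peter-Weyl filtration.

In the same generality we prove Mokler's conjecture: the integrable modules with point separating integrable duals have the minimal Kac-Moody group as Tannaka monoid, and its Lie algebra is the Kac-Moody algebra. The same holds for all integrable modules with their full duals.

Finally, we reconstruct the formal Kac-Moody group as an ind-scheme over the integers, and deduce that it is formally smooth.
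\end{abstract}

\section*{Introduction}
A semisimple algebraic group can be recovered from its representations, as the monoid of tensor endomorphisms of the forgetful functor. For a Kac-Moody algebra $\g$ the outcome of this construction depends on two choices: a category of modules, and a dual for each module. A general framework was set up by C. Mokler in \cite{M3}. For symmetrizable $\g$ in characteristic zero he treated the category $\Oi$ of integrable modules in $\mathcal O$, with integrable duals in \cite{M1} and with full duals in \cite{M4}. He conjectured in \cite{M4}, Subsection 3.5, that the larger category of integrable modules with point separating integrable duals gives exactly the minimal Kac-Moody group, with Lie algebra $\g$.

We solve these problems for every generalized Cartan matrix and every field. In positive characteristic, modules are modules over the divided power form of the enveloping algebra. Let $G$ and $G_f$ be the minimal and the formal Kac-Moody group, and $\g_f$ the formal Kac-Moody algebra. Theorems \ref{main}, \ref{lie} and \ref{conj} give:
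\begin{center}
\begin{tabular}{l|l|l|l}
modules & duals & monoid & Lie algebra\\ \hline
$\Oi$ & full & $\bigsqcup_J G\,e(J)\,G_f$ & $\g_f$\\
$\Oi$ & integrable & $\bigsqcup_J G\,e(J)\,G$ & $\g$\\
integrable & full & $G$ & $\g$\\
integrable, with separating duals & integrable & $G$ & $\g$
\end{tabular}
\end{center}
Here $J$ runs over the subdiagrams without components of finite type, and $e(J)$ is an explicit idempotent. The first line extends the main theorem of \cite{M4}, the second that of \cite{M1}. The last line contains the conjecture. We also extend the description in \cite{M2} of the spectrum of the strongly regular functions.

The proofs in \cite{M1}, \cite{M2}, \cite{M4} rest on complete reducibility and on the Peterson-Kac description of the Kostant cones \cite{PK}. Both come from the Casimir operator, and the first fails in positive characteristic already for $SL_2$. We start instead from O. Mathieu's theorems on Demazure modules \cite{Ma1}, \cite{Ma2}, recalled in Section \ref{pre}. Like Mathieu we use the Serre presentation of $\g$. In characteristic zero it agrees with the definition in \cite{K}: this is the Gabber-Kac theorem for symmetrizable matrices, and the result of the preprint \cite{CSY} in general. Our proofs do not use this agreement.

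In Section \ref{cone} we show that a Pl\"ucker polynomial whose depth is at most linear in its degree is a sum of multiples of many extremal coordinates. The tool is the Frobenius contraction, which goes back to G. Lusztig \cite{Lu}, Chapter 35, and P. Littelmann \cite{Li} in the symmetrizable case; see also \cite{KL}, \cite{GK}. The counting argument is modelled on the tight closure proof of the Brian\c{c}on-Skoda theorem \cite{HH}. One consequence, that the extremal coordinates have no common zero, is closely related to S. Kato's description of the thick flag manifold in \cite{Kat}, Theorem 1.23. We need the quantitative statement, and prove it independently.

In Section \ref{coord} we obtain a substitute for the Peter-Weyl theorem of \cite{KP}. In finite type it is the filtration of Donkin and Koppinen, see \cite{J}, II.4.20. In Section \ref{mon} we combine both results to determine the monoids of $\Oi$ and their Lie algebras.

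In Section \ref{all} we prove the conjecture. The additional idea is to cover an integrable module by tensor products of highest and lowest weight modules, as Lusztig does for quantum groups in \cite{Lu}, Section 23.3.

In Section \ref{rings} we allow coefficients in any commutative ring, and recover Mathieu's group ind-scheme. It follows that this ind-scheme is formally smooth over $\Z$. A. Bouthier and E. Vasserot \cite{BV} proved formal smoothness over $\Q$, and left the case of $\Z$ open.

\tableofcontents

\section{Preliminaries}\label{pre}
\subsection*{Algebras, modules, and Tannaka monoids}
Let $\F$ be a field, and $(a_{ij})_{i,j\in I}$ a generalized Cartan matrix with $I$ finite. Fix dual lattices $P$, $H$ of finite rank, linearly independent $\al_i\in P$, and $h_i\in H$, $\La_i\in P$ with $\al_j(h_i)=a_{ij}$ and $\La_j(h_i)=\delta_{ij}$. We use the root lattice $Q$, its positive cone $Q^+$, the order $\le$, the height $\hgt$, the dominant weights $P^+$, the Weyl group $W$, and $\rho:=\sum_i\La_i$.

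Keeping only the indices in $J\subseteq I$, with the same $P$, gives data of the same kind. Their objects carry an index $J$. Set $P^J:=\{\la\in P\mid \la(h_j)=0\mbox{ for all }j\in J\}$. The set $J$ is {\it special} if none of its connected components is of finite type. The empty set is special.

Let $\g_\Q$ be generated by $H\otimes\Q$ and $e_i$, $f_i$, subject to the Chevalley and Serre relations. Let $\U_\Z=\U_\Z^-\otimes\U_\Z^0\otimes\U_\Z^+$ be the subring of $U(\g_\Q)$ generated by $e_i^{(n)}=e_i^n/n!$, $f_i^{(n)}=f_i^n/n!$, and $\binom{h}{n}$, $h\in H$. Set $\g_\Z:=\g_\Q\cap\U_\Z$. Base change to $\F$ gives the Hopf algebra $\U$ and the Lie algebra $\g=\n^-\oplus\h\oplus\n^+$. Let $\n_f^\pm$ be the product of the root spaces of $\n^\pm$, and $\g_f:=\n^-\oplus\h\oplus\n_f^+$. Let $x\mapsto x^t$ be the anti-involution of $\U$ which fixes $\U^0$ and exchanges $e_i^{(n)}$ and $f_i^{(n)}$.

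A {\it module} is a $\U$-module $V=\bigoplus_{\la\in P}V_\la$ on which $e_i^{(n)}$, $f_i^{(n)}$ have degrees $n\al_i$, $-n\al_i$, and $\binom hn$ acts on $V_\la$ by $\binom{\la(h)}n$. Submodules and morphisms are graded. On $V_\la$ we have
\begin{gather}
e_i^{(0)}=f_i^{(0)}=1,\qquad e_i^{(a)}e_i^{(b)}=\tbinom{a+b}{a}e_i^{(a+b)},\qquad f_i^{(a)}f_i^{(b)}=\tbinom{a+b}{a}f_i^{(a+b)},\label{r1}\\
e_i^{(a)}f_j^{(b)}=f_j^{(b)}e_i^{(a)}\ \ (i\ne j),\qquad
e_i^{(a)}f_i^{(b)}=\sum_{s}\tbinom{\la(h_i)+a-b}{s}f_i^{(b-s)}e_i^{(a-s)}.\label{r2}
\end{gather}
The module is {\it integrable} if each vector is killed by almost all $e_i^{(n)}$, $f_i^{(n)}$. It is enough to check this on generators, because ${\rm ad}\,e_i$ and ${\rm ad}\,f_i$ are locally nilpotent on $U(\g_\Q)$. In characteristic zero this is the notion used in \cite{M4}.

The category $\Oi$ consists of the integrable modules with finite-dimensional weight spaces whose weights lie in finitely many sets $\la-Q^+$. For such a module put $V^{(*)}:=\bigoplus V_\la^*$ and $\widehat V:=\prod V_\la$. Letting $x\in\U$ act on $V^{(*)}$ by the adjoint of $x^t$ gives an object $V^\vee$ of $\Oi$.

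Let $\mathcal C$ be a full category of integrable modules which contains $\Oi$ and is closed under isomorphisms, finite sums, tensor products, and submodules. Equip its objects with their full duals $V^*$ or, if these separate points, with their integrable duals. The {\it integrable dual} is the largest integrable submodule of $\bigoplus V_\la^*$, where $\U$ acts through the antipode. On $\Oi$ it is $V^{(*)}$.

The {\it Tannaka monoid} consists of the natural families $m_V\in End(V)$ whose adjoints preserve the duals, such that $m_{V\otimes V'}=m_V\otimes m_{V'}$ and $m_\F=1$. Its {\it Lie algebra} is defined likewise by $x_{V\otimes V'}=x_V\otimes 1+1\otimes x_{V'}$.

\subsection*{The groups}
We use the following facts from \cite{T}, \cite{Ma2}, \cite{R}; see also \cite{Mar}, Chapters 7 and 8.

The minimal Kac-Moody group $G$ is generated by $T=Hom(P,\F^\times)$ and subgroups $G_i\cong SL_2(\F)$, $i\in I$. It acts on every integrable module, the root groups of $G_i$ by $\sum_n t^ne_i^{(n)}$ and $\sum_n t^nf_i^{(n)}$. Let $U^\pm$ be generated by the positive, resp. negative real root groups, and $B:=TU^+$. Represent $w\in W$ by the product $n_w$ of the standard elements of the $G_i$ along a reduced word. Then $BG_i=G_iB$, and there are the Bruhat and Birkhoff decompositions $G=\bigcup_w U^\pm n_wB$.

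Order a homogeneous basis of $\n_\Z^-$ in any way. For each basis element $b$ of weight $\beta$ there are $b^{[n]}\in\U_\Z^-$ of weight $n\beta$, with $b^{[0]}=1$, $b^{[1]}=b$, and coproduct $\sum_k b^{[k]}\otimes b^{[n-k]}$, such that the ordered monomials form a basis of $\U^-_\Z$. For real $\beta$ one has $b^{[n]}=b^n/n!$. Hence the graded dual $S$ of $\U^-$ is a polynomial algebra, whose derivations at the augmentation form $\n_f^-$. Its $\F$-valued points form the group $U_f^-$ of ordered products of the series $\sum_n t_b^nb^{[n]}$, $t_b\in\F$. Put $U_f^+:=(U_f^-)^t$.

The formal Kac-Moody group $G_f$ is the group of $\F$-valued points of Mathieu's ind-scheme. It is generated by its subgroups $G$ and $U_f^+$, and acts on the objects of $\Oi$. The action is faithful by the decomposition $G_f=\bigcup_wU_f^+n_wTU_f^+$ and by (\ref{weyl}) below.

If $\F$ is infinite, $Gv$ spans the submodule generated by $v$, and every natural family preserves this submodule. Therefore $G$ is Zariski dense in each of our Tannaka monoids. For the same reason the additional condition of \cite{M3}, that elements of the Lie algebra induce derivations of the coordinate ring, holds automatically.

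\subsection*{The Weyl modules}
For $\La\in P^+$, the largest integrable quotient of the Verma module is
\begin{equation}\label{weyl}
V(\La)=\U^-\Big/\sum_{i\in I}\ \sum_{n>\La(h_i)}\U^-f_i^{(n)},
\end{equation}
with generator $v_\La$. The same formula defines $V_\Z(\La)$ and $V_\Q(\La)$.

For a finite-dimensional graded $\U^0\U^+$-module $E$, let $D_iE$ be the largest finite-dimensional quotient of the module $\bigoplus_nf_i^{(n)}\otimes E$ induced to the $i$-th minimal parabolic subalgebra. This is Joseph's functor. The space $D_{i_1}\cdots D_{i_r}\F_\La$ is dual to the space of sections of the line bundle of $\La$ on the Bott-Samelson variety.

The following results hold for every generalized Cartan matrix and every field. They are due to Mathieu; see \cite{Ma1}, in particular Th\'eor\`eme 3, and \cite{Ma2}, Corollaire 2. Compare also \cite{Kat}, Section 1, and for characteristic zero S. Kumar's treatment in \cite{Ku}, Chapter VIII.

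\begin{Theorem}\label{mat} Let $\La,\La'\in P^+$.

(a) If $w=s_{i_1}\cdots s_{i_r}$ is reduced, then $D_{i_1}\cdots D_{i_r}\F_\La$ has the same character as the Demazure submodule $\U_\Q^+V_\Q(\La)_{w\La}$ of $V_\Q(\La)$.

(b) The morphism $V(\La+\La')\to V(\La)\otimes V(\La')$, $v_{\La+\La'}\mapsto v_\La\otimes v_{\La'}$, is injective.
\end{Theorem}

\section{The Frobenius contraction and the Kostant cones}\label{cone}
\subsection{The Frobenius contraction}
We first construct the contraction without symmetrizability. Call a $P$-graded space a {\it system} if it carries operators $e_i^{(n)}$, $f_i^{(n)}$ of degrees $n\al_i$, $-n\al_i$ which satisfy (\ref{r1}) and (\ref{r2}), and each vector is killed by almost all of them. For each $i$ a system is a rational $SL_2$-module, so its weight multiplicities are $W$-invariant.

\begin{Proposition}\label{sys} Let $\La\in P^+$. Let $Y$ be a system, and let $y\in Y_\La$ be killed by all $e_i^{(n)}$, $n>0$. Then $v_\La\mapsto y$ extends to a graded map $V(\La)\to Y$ commuting with the operators. Moreover, $V_\Z(\La)$ is free over $\Z$.
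\end{Proposition}

\Proof Let $Z\subseteq V(\La)\oplus Y$ be the system generated by $(v_\La,y)$. It is spanned by the $f$-monomials applied to this vector, so $\dim Z_{w\La}=1$ for all $w$. Let $Z^w$ be spanned by the $e$-monomials applied to $Z_{w\La}$, and write $F_iZ^w:=\sum_nf_i^{(n)}Z^w$.

Let $s_iw>w$. Then $Z_{w\La}$ and $Z_{s_iw\La}$ are the highest and the lowest weight space of the $SL_2$-module which either of them generates. By (\ref{r2}), $F_iZ^w$ is stable under all $e_j^{(n)}$, and $Z^{s_iw}$ is stable under the $f_i^{(n)}$. It follows that $F_iZ^w=Z^{s_iw}=F_iZ^{s_iw}$. Hence $Z$ is the directed union of the $Z^w$, and $Z^w=F_{i_1}\cdots F_{i_r}Z_\La$ for a reduced word of $w$.

A graded surjection $E\to Z^w$ commuting with all $e_j^{(n)}$ extends to a surjection $\bigoplus_n f_i^{(n)}\otimes E\to F_iZ^w$. By (\ref{r1}) and (\ref{r2}) the extension commutes with the $e_j^{(n)}$ and $f_i^{(n)}$, so it factors through $D_iE$. By induction $Z^w$ is a quotient of $D_{i_1}\cdots D_{i_r}\F_\La$. Theorem \ref{mat} (a) and $V(\La)=V_\Z(\La)\otimes\F$ now give
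\[\dim Z_\mu\le\dim V_\Q(\La)_\mu\le\dim V(\La)_\mu\quad\mbox{for all }\mu.\]
So the surjection $Z\to V(\La)$ is bijective, and $Z$ is the graph of the required map. Also $\dim V(\La)_\mu$ does not depend on the field, which gives the freeness.\qed

\begin{Corollary}\label{contr} Let $\F$ have characteristic $p>0$, and let $q$ be a power of $p$. Then $f_i^{(n)}\mapsto f_i^{(qn)}$ defines an algebra endomorphism $\sigma$ of $\U^-$. For an integrable module $V$, we obtain an integrable module $V^{1/q}$ by setting $(V^{1/q})_\la:=V_{q\la}$ and letting $e_i^{(n)}$, $f_i^{(n)}$ act as $e_i^{(qn)}$, $f_i^{(qn)}$.
\end{Corollary}

\Proof The identity $(1+t)^{qa}=(1+t^q)^a$ in $\F[[t]]$, $a\in\Z$, shows that $V^{1/q}$ is a system. Take a relation between the $f_i^{(n)}$ in $\U^-$, and substitute $f_i^{(qn)}$. By Proposition \ref{sys}, applied to $V(q\La)^{1/q}$, the result kills $v_{q\La}$ for every $\La\in P^+$. By (\ref{weyl}) it is zero. Thus $\sigma$ exists, and by transposition so does its analogue on $\U^+$.

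The operators on $V^{1/q}$ therefore satisfy the relations of $\U^+$, the relations of $\U^-$, and (\ref{r2}). By the triangular decomposition they define a module.\qed

\subsection{Divisibility by extremal coordinates}
By (\ref{weyl}), $R_\La:=V(\La)^{(*)}$ is a subspace of $S$. The product of $S$ restricts to the map $R_\La\otimes R_{\La'}\to R_{\La+\La'}$ dual to the morphism of Theorem \ref{mat} (b). Hence
\begin{equation}\label{gen}
R_\La R_{\La'}=R_{\La+\La'}.
\end{equation}
We say that $\psi\in V(\La)_\mu^*$ has {\it weight} $\mu$ and {\it depth} $\hgt(\La-\mu)$. For $\gamma\in W\La$ let $v_\gamma$ generate $V_\Z(\La)_\gamma$, and let $\phi_\gamma\in R_\La$ be the dual element, an {\it extremal coordinate}. We have $\phi_{w\La}\phi_{w\La'}=\pm\phi_{w(\La+\La')}$. As an element of $S$, $\phi_\La$ is the unit.

A word $\bi=(i_1,\ldots,i_r)$ in $I$ defines an algebra homomorphism
\[\pi_\bi:S\to\F[t_1,\ldots,t_r],\qquad \psi\mapsto\sum\psi\big(f_{i_1}^{(n_1)}\cdots f_{i_r}^{(n_r)}\big)\,t_1^{n_1}\cdots t_r^{n_r}.\]
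Its kernel is graded, and for a suitable word it is zero up to any prescribed depth.

Let $\F=\F_p$, and let $\Phi:S\to S$ be dual to $\sigma$. Under $\pi_\bi$ it becomes the linear map which sends the $q$-th power of a monomial to this monomial, and all other monomials to zero. Together with (\ref{weyl}) this gives
\begin{equation}\label{split}
\Phi(1)=1,\quad\Phi(a^qb)=a\,\Phi(b),\quad\Phi(\ker\pi_\bi)\subseteq\ker\pi_\bi,\quad\Phi(R_{q\La})\subseteq R_\La.
\end{equation}

In the next statements $\F$ is again arbitrary.

\begin{Lemma}\label{integral} Let $\psi\in R_\La$, and let $\bi$ be a word. There is an integer $c$ such that, for every $q\ge c$, the power $\psi^q$ is congruent modulo $\ker\pi_\bi$ to a linear combination of products $\psi^l\phi_{w_1\La}\cdots\phi_{w_{q-l}\La}$ with $l<c$.
\end{Lemma}

\Proof We may assume $\F$ algebraically closed. The set $Z=G_{i_1}\cdots G_{i_r}[v_\La]$ is $B$-stable, and closed in the projective space of a finite-dimensional subspace of $V(\La)$. This follows by induction from $BG_i=G_iB$ and the completeness of the flag variety of $SL_2$.

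By the Bruhat decomposition each point of $Z$ has the form $[uv_{w\La}]$, $u\in U^+$, and $\phi_{w\La}$ does not vanish there. So the homogeneous coordinate ring of $Z$ is finite over the subalgebra generated by the extremal coordinates. On $Z$, the element $\psi$ therefore satisfies a homogeneous monic equation over this subalgebra, of some degree $c$. Forms vanishing on $Z$ lie in $\ker\pi_\bi$, and the assertion follows.\qed

The integer $c$ depends on the word. The Frobenius contraction removes this dependence.

\begin{Theorem}\label{div} Let $\Ga\in P^+$ and $d>0$. Let $b$ be the cardinality of $\Sigma:=\{\gamma\in W\Ga\mid\hgt(\Ga-\gamma)\le4d\}$. Let $n\ge4b+8$, $k:=\lceil n/2\rceil$, and $\La\in n\Ga+P^+$. Then every $\psi\in R_\La$ of depth at most $dn$ lies in
\[\sum_{\gamma_1,\ldots,\gamma_k\in\Sigma}\phi_{\gamma_1}\cdots\phi_{\gamma_k}\,R_{\La-k\Ga}.\]
\end{Theorem}

\Proof Fix the weight $\mu$ of $\psi$. By Proposition \ref{sys}, the assertion says that a certain map between free abelian groups of finite rank becomes surjective over $\F$. It suffices to prove this for all fields $\F_p$.

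Choose $\bi$ such that $\pi_\bi$ is injective on $V(\La)_\mu^*$. Take $c$ from Lemma \ref{integral}, and a power $q\ge nc$ of $p$. In the expansion of $\psi^q$ keep only the terms of weight $q\mu$. Consider one of them, $\psi^l\phi_{w_1\La}\cdots\phi_{w_{q-l}\La}$. Since $\La-n\Ga$ is dominant,
\[n\sum_s\hgt(\Ga-w_s\Ga)\le\sum_s\hgt(\La-w_s\La)\le qdn.\]
So at most $q/4$ of the $w_s\Ga$ lie outside $\Sigma$. Each $\phi_{w_s\La}$ equals $\pm\phi_{w_s\Ga}^n\phi_{w_s(\La-n\Ga)}$. Hence the term has a factor $\prod_{\gamma\in\Sigma}\phi_\gamma^{a_\gamma}$ with $\sum a_\gamma\ge n(3q/4-c)$, and
\[\sum_{\gamma\in\Sigma}\lfloor a_\gamma/q\rfloor\ \ge\ \tfrac34n-1-b\ \ge\ k.\]
The term therefore has the form $(\phi_{\gamma_1}\cdots\phi_{\gamma_k})^qr$ with $\gamma_s\in\Sigma$ and $r\in R_{q(\La-k\Ga)}$.

Now apply $\Phi$. By (\ref{split}), $\psi$ is congruent modulo $\ker\pi_\bi$ to a linear combination of the elements $\phi_{\gamma_1}\cdots\phi_{\gamma_k}\Phi(r)$. Both sides have weight $\mu$, so they are equal.\qed

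\subsection{The Kostant cones}
For $\Ga\in P^+$ regard $V(n\Ga)$ as a submodule of $V(\Ga)^{\otimes n}$, and set
\[\widehat{\mathcal V}_\Ga:=\{x\in\widehat V(\Ga)\mid x^{\otimes n}\in\widehat V(n\Ga)\mbox{ for all }n\}.\]
These are the linear forms on $R_\Ga$ which extend to algebra homomorphisms $\bigoplus_{n\ge0}R_{n\Ga}\to\F$.

\begin{Theorem}\label{kos} Let $x\in\widehat{\mathcal V}_\Ga$ be non-zero.

(a) There is $\gamma\in W\Ga$ with $\phi_\gamma(x)\ne0$.

(b) If $\phi_\Ga(x)=1$, then $x\in U_f^-v_\Ga$.

(c) If $x\in V(\Ga)$, then $x\in\F^\times Gv_\Ga$. If in addition $\phi_\Ga(x)=1$, then $x\in U^-v_\Ga$.
\end{Theorem}

\Proof To (a): Choose a weight vector $\psi\in R_\Ga$ with $\psi(x)\neq0$. Apply Theorem \ref{div} to $\psi^n$ for large $n$, and evaluate at $x$.

To (b): Let $J:=\{j\mid\Ga(h_j)=0\}$. Since $\phi_\Ga$ is the unit of $S$, the element $x$ defines a homomorphism on the subalgebra $\bigcup_nR_{n\Ga}$ of $S$. By (\ref{weyl}) this subalgebra is the graded dual of $\U^-\otimes_{\U_J^-}\F$. Order the basis of $\n^-$ so that the elements of $\n_J^-$ come last. Then the subalgebra is the polynomial algebra in the remaining variables. So the homomorphism extends to $S$, which is the assertion.

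To (c): Choose an injective homomorphism $\ell:P\to\mathbb R$ which is positive on the $\al_i$. Let $x_\mu$ be the non-zero component of $x$ with $\ell(\mu)$ least. Then $x_\mu^{\otimes n}$ is a weight component of $x^{\otimes n}$, so $x_\mu\in\widehat{\mathcal V}_\Ga$. By (a), $\mu=w\Ga$ for some $w$. By (b), $x=a\,n_wuv_\Ga$ with $a\in\F^\times$, $u\in U_f^-$.

The roots $\beta<0$ with $w\beta>0$ are real and finite in number. Putting them first, write $u=u_1u_2$, where $u^+:=n_wu_1n_w^{-1}\in U^+$, and $u_2$ involves only roots with $w\beta<0$. Then
\[(u^+)^{-1}x=a\,n_wu_2v_\Ga.\]
The weights on the left have $\ell$-value at least $\ell(\mu)$. The weights on the right are $\le\mu$. So both sides are multiples of $v_{w\Ga}$, and $x\in\F^\times Gv_\Ga$. The last assertion follows from the Birkhoff decomposition.\qed

\section{The coordinate ring of matrix coefficients}\label{coord}
To include finite fields we define matrix coefficients by their expansions on the big cell. Let $C:=S\otimes S\otimes\F[P]$, where $\F[P]$ has the basis $\theta^\nu$, $\nu\in P$. For $V$ in $\Oi$, $\xi\in V^{(*)}$, and $v\in V$ define $f=f_{\xi v}=\sum_\nu f^\nu\theta^\nu\in C$ by
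\[f^\nu(x\otimes y):=\xi\big(x\,{\rm pr}_\nu(y^tv)\big),\qquad x,y\in\U^-.\]
Here ${\rm pr}_\nu$ is the projection onto $V_\nu$. The {\it support} of $f$ is the finite set of $\nu$ with $f^\nu\ne0$. We have $f=0$ exactly if $\xi$ kills the submodule generated by $v$.

Direct sums and tensor products show that these elements form a subalgebra $\A$ of $C$. For infinite $\F$ it is the algebra of strongly regular functions on $G$. It is graded by the {\it biweight} $(\la,\mu)$, where $\xi\in V_\la^*$ and $v\in V_\mu$. In this biweight, each $\nu$ in the support satisfies $\nu\ge\la$ and $\nu\ge\mu$.

Passing from $V$ to $V^\vee$ exchanges the two factors $S$. For $\psi\in R_\La$ we have $f_{\psi v_\La}=(\psi\otimes1)\theta^\La$. Since the spaces $R_{n\rho}$ exhaust $S$, it follows that
\begin{equation}\label{loc}
C=\A[\theta^{-\rho}].
\end{equation}

\begin{Theorem}\label{pw} (a) If $\La$ is maximal in the support of $f\in\A$, then $\La\in P^+$ and $f^\La\in R_\La\otimes R_\La$.

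(b) Let $\La\in P^+$. Every element of $R_\La\otimes R_\La$ equals $f^\La$ for a matrix coefficient $f$ of an object of $\Oi$ all of whose weights are $\le\La$.
\end{Theorem}

\Proof To (a): Let $f=f_{\xi v}$. Divide $V$ by the largest submodule killed by $\xi$. Let $z={\rm pr}_\La(y^tv)$, $y\in\U^-$. By maximality of $\La$, the form $\xi$ kills $\U^-\U^+e_i^{(n)}z$ for $n>0$, so $e_i^{(n)}z=0$. Some such $z$ is non-zero. Hence $\La$ is dominant, and every such $z$ generates a quotient of $V(\La)$. This gives $f^\La\in R_\La\otimes S$. By symmetry also $f^\La\in S\otimes R_\La$.

To (b): Call $f$ as in the statement a {\it lift} of $f^\La$. The liftable elements form a bigraded subspace of $R_\La\otimes R_\La$, and products of lifts are lifts. Let $\psi\in R_\La$ and $\delta\in W\La$. By (a) and $v_\La\in\U^+v_\delta$, a multiple of the coefficient $f_{\psi v_\delta}$ of $V(\La)$ lifts $\psi\otimes\phi_\delta$. By symmetry $\phi_\delta\otimes\psi$ is liftable too.

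Let $\F=\F_p$, and let $\psi,\psi'\in R_\La$ have weights $\la,\mu$. Take a large power $q$ of $p$. By Theorem \ref{div} and (\ref{gen}), both $\psi^q$ and $\psi'^q$ are linear combinations of products of $q$ elements of $R_\La$, at least half of which are extremal. Given two such products, match their factors so that every pair contains an extremal coordinate. This shows that $\psi^q\otimes\psi'^q$ has a lift $f_{\xi v}$, where the weights of $V$ are $\le q\La$, and $\xi$, $v$ have weights $q\la$, $q\mu$.

Consider the summand of $V^{1/q}$ with weights in $\La+Q$. These weights are $\le\La$. Its matrix coefficient of $\xi$ and $v$ is a lift of $\Phi(\psi^q)\otimes\Phi(\psi'^q)=\psi\otimes\psi'$.

Now let $\F=\Q$, and fix $\la,\mu\le\La$. Let $Y$ be the graded $\U_\Z$-module generated by a vector $v$ of weight $\mu$, with the relations
\[(\U_\Z^+)_\beta\,v=0\ \mbox{ if }\mu+\beta\not\le\La,\qquad f_i^{(n)}v=0\ \mbox{ if }s_i(\mu-n\al_i)\not\le\La.\]
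Its weight spaces are finitely generated. Over every field it becomes the universal object of $\Oi$ with weights $\le\La$ and a given vector of weight $\mu$. So the space of liftable elements of biweight $(\la,\mu)$ has as dimension the rank, over that field, of
\[(\U^-_\Z)_{\la-\La}\otimes(\U^-_\Z)_{\mu-\La}\to Y_\la,\qquad x\otimes y\mapsto xy^tv.\]
The rank over $\Q$ equals the rank over almost all $\F_p$, which is $\dim V(\La)_\la\cdot\dim V(\La)_\mu$. This proves (b) over $\Q$. The other fields follow by extension of scalars.\qed

\section{The Tannaka monoids of the category $\Oi$}\label{mon}
\subsection{The Tannaka monoid}
Let $\Omega$ be the set of natural families of linear maps $m_V:V\to\widehat V$, $V$ in $\Oi$, which are compatible with tensor products and satisfy $m_\F=1$. The formula $\chi_m(f_{\xi v}):=\xi(mv)$ identifies $\Omega$ with the set of algebra homomorphisms $\A\to\F$. For $m\in\Omega$ we have $mv_\Ga\in\widehat{\mathcal V}_\Ga$. Taking the adjoint of $m_{V^\vee}$ defines an involution $m\mapsto m^t$ of $\Omega$, and
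\begin{equation}\label{theta}
\chi_m(\theta^\Ga)=\phi_\Ga(mv_\Ga)=\phi_\Ga(m^tv_\Ga)\quad\mbox{for }\Ga\in P^+.
\end{equation}

The Tannaka monoid of $\Oi$ with full duals is
\[M:=\{m\in\Omega\mid mV\subseteq V\mbox{ for all }V\}.\]
With integrable duals it is $M\cap M^t$. The monoid $M$ acts on $\Omega$ from the right. The monoid $M^t$ acts on the spaces $\widehat V$, hence on $\Omega$ from the left. We have $G^t=G$, and we put $G_f^-:=G_f^t$.

\begin{Lemma}\label{idem} Let $J$ be special. There is $c=\sum_{j\in J}c_jh_j$, with positive integers $c_j$, such that $\al_i(c)\le0$ for all $i\in I$. Each weight $\la$ of an object of $\Oi$ satisfies $\la(c)\ge0$, with equality exactly if $\la\in P^J$. Consequently the projections $V\to\bigoplus_{\la\in P^J}V_\la$ define an idempotent $e(J)\in M\cap M^t$. It is zero on $V(\La)$ exactly if $\La\notin P^J$.
\end{Lemma}

\Proof For the existence of $c$ apply \cite{K}, Theorem 4.3, to the transposed matrices of the components of $J$. A module of $\Oi$ generated by a weight vector has a finite filtration by highest weight modules. So $\la$ is the weight of a non-zero vector $f_{i_1}^{(n_1)}\cdots f_{i_r}^{(n_r)}v_\La$ with all $n_s>0$, and $\la(c)\ge\La(c)\ge0$.

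Suppose $\la(c)=0$. Then $\La\in P^J$, and all $\al_{i_s}(c)=0$. An index $i_s\notin J$ is therefore not joined to $J$ in the diagram. If some $i_s$ were in $J$, the rightmost such factor could be moved next to $v_\La$, which it kills. Hence no $i_s$ is in $J$, and $\la\in P^J$. The remaining assertions follow at once.\qed

We first treat the most degenerate elements of $\Omega$.

\begin{Proposition}\label{base} Let $m\in\Omega$ satisfy $\phi_\gamma(mv_\delta)=0$ for all $i\in I$ and $\gamma,\delta\in W\La_i$. Then $I$ is special, and $m\in Te(I)$.
\end{Proposition}

\Proof By Theorem \ref{kos} (a), $mv_{\La_i}=0$ for all $i$. Suppose $i$ lies in a component of finite type. Then $V=V(\La_i)$ is finite-dimensional, and the pairing $V^*\otimes V\to\F$ is a morphism of $\Oi$. This forces $m_V$ to be injective, a contradiction. So $I$ is special. Take $c$ from Lemma \ref{idem}.

If $\la\in P^I$ and $n>0$, then $\la+n\al_i$ is not a weight of any object of $\Oi$, by Lemma \ref{idem}. Applying $s_i$, neither is $\la-n\al_i$. Thus every object is a direct sum of one-dimensional modules with weights in $P^I$, and of a module whose weights satisfy $\nu(c)\ge1$. On the one-dimensional modules $m$ acts by a homomorphism $P^I\to\F^\times$. It extends to an element of $T$, since $P^I$ is a direct summand of $P$.

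It remains to show $\chi_m(f)=0$ for a matrix coefficient $f$, of biweight $(\la,\mu)$, of a module of the second kind. Choose $d>0$ bounding $\hgt(\nu-\la)$ and $\hgt(\nu-\mu)$ on the support of $f$. The support of $f^N$ lies in the finite set $K_N$ of all $\nu\in P$ with
\[\nu\ge N\la,\quad\nu\ge N\mu,\quad\hgt(\nu-N\la)\le Nd,\quad\hgt(\nu-N\mu)\le Nd,\quad\nu(c)\ge N.\]
We claim that for large $N$ the homomorphism $\chi_m$ kills every $g\in\A$ of biweight $(N\la,N\mu)$ with support in $K_N$.

Refine $\le$ to a total order on $K_N$, and use induction on the largest element $\La$ of the support of $g$. By Theorem \ref{pw} (a), $\La\in P^+$ and $g^\La\in R_\La\otimes R_\La$. Put $|c|:=\sum c_i$. For some $i$ we have $n:=\La(h_i)\ge N/|c|$. Then $\La\in n\La_i+P^+$, and both tensor factors of $g^\La$ have depth at most $d|c|n$. If $N$ exceeds a bound independent of $\La$ and $g$, Theorem \ref{div} for $\Ga=\La_i$ gives a finite sum
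\[g^\La=\sum_{\gamma,\delta\in W\La_i}(\phi_\gamma\otimes\phi_\delta)\,a_{\gamma\delta},\qquad a_{\gamma\delta}\in R_{\La-\La_i}\otimes R_{\La-\La_i}.\]
Lift the $a_{\gamma\delta}$ by Theorem \ref{pw} (b). We obtain $g'\in\sum f_{\phi_\gamma v_\delta}\A$ of biweight $(N\la,N\mu)$, with $g'^\La=g^\La$ and with support $\le\La$. By hypothesis $\chi_m(g')=0$. Since all $\al_j(c)\le0$, the support of $g'$ lies in $K_N$. The induction hypothesis applies to $g-g'$, which proves the claim. In particular $\chi_m(f)^N=0$.\qed

The next proposition reduces the general case to this one, for a Levi subalgebra.

\begin{Proposition}\label{levi} Let $J\subseteq I$ and $\Ga:=\sum_{i\notin J}\La_i$. Let $m\in\Omega$ satisfy $mv_\Ga=m^tv_\Ga=v_\Ga$. Then there is $m_J\in\Omega_J$ such that, for each $V$ in $\Oi$ and $\kappa\in P$, the element $m$ acts on the $\U_J$-module $\bigoplus_{\la\in\kappa+Q_J}V_\la$ as $m_J$.
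\end{Proposition}

\Proof (a) Let $v\in V_\mu$, and let $z\in V_\la$ be a non-zero component of $mv$. We show $z\in\U_Jv$.

Since $m(v\otimes v_{n\Ga})=mv\otimes v_{n\Ga}$, the vector $z\otimes v_{n\Ga}$ lies in the submodule $\U^-(\U^+v\otimes v_{n\Ga})$ generated by $v\otimes v_{n\Ga}$. Put $L:=\U^-\otimes_{\U_J^-}\F$. By (\ref{weyl}) the map $L\to V(n\Ga)$ is bijective up to depth $n$. Only finitely many weights of $V$ are $\ge\la$. Taking $n$ large, we get $z\otimes1\in\U^-(\U^+v\otimes1)$ in $V\otimes L$.

By the tensor identity, $x\otimes v'\mapsto x(v'\otimes1)$ is an isomorphism $\U^-\otimes_{\U_J^-}V\to V\otimes L$. Apply its inverse, and then the algebra homomorphism $\U^-\to\U_J^-$ which kills the weights outside $Q_J$. This gives $z\in\U_J^-\U^+v$.

In particular $\la-\mu\in Q^++Q_J$. The same argument for $m^t$ and $V^\vee$ gives $\mu-\la\in Q^++Q_J$. Hence $\la-\mu\in Q_J$, and $z\in\U_Jv$.

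(b) Let $E$ be an object of $(\Oi)_J$. We show that for large $n$ the module $E':=E\otimes\F_{n\Ga}$ is a $\U_J$-submodule of an object of $\Oi$.

For large $n$, all weights $\nu$ of $E'$ satisfy $\nu(h_i)\ge0$ for $i\notin J$. Let $e_i^{(k)}$, $i\notin J$, $k>0$, act on $E'$ by zero, and induce from $\U_J^-\U^0\U^+$ to $\U$. Consider the span of the vectors
\[f_i^{(k)}\otimes x,\qquad i\notin J,\quad x\in E'_\nu,\quad k>\nu(h_i).\]
It is $\U^+$-stable, by (\ref{r2}) and because $\al_j(h_i)\le0$ for $j\in J$. So the submodule it generates meets $1\otimes E'$ trivially. The quotient by this submodule contains $E'$, and is generated by vectors satisfying the integrability condition. It belongs to $\Oi$.

(c) By (a), $m$ maps every $\U_J$-submodule of an object of $\Oi$ into its completion. Applied to graphs, this shows that $m$ commutes with all $\U_J$-morphisms between such submodules. For $E$ as in (b), define $m_J$ on $E$ by the action of $m$ on $E\otimes\F_{n\Ga}$. This does not depend on the embedding. Tensoring with $\F v_\Ga$ shows that it does not depend on $n$. The resulting family is natural, is compatible with tensor products, and has the required property.\qed

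We can now prove the main theorem.

\begin{Theorem}\label{main} For every generalized Cartan matrix and every field,
\[M=\bigsqcup_{J}G\,e(J)\,G_f,\qquad M\cap M^t=\bigsqcup_JG\,e(J)\,G,\qquad\Omega=\bigsqcup_JG_f^-\,e(J)\,G_f,\]
where $J$ runs over the special subsets of $I$. The unit groups of $M$ and $M\cap M^t$ are $G_f$ and $G$. They consist of the elements which are non-zero on $V(\rho)$. They are Zariski open, and dense if $\F$ is infinite.
\end{Theorem}

\Proof The inclusions $\supseteq$ are clear. By Lemma \ref{idem}, the double coset of $e(J)$ determines $J$ as the set of $i$ for which its elements vanish on $V(\La_i)$. So the unions are disjoint.

Let $m$ belong to one of the three sets. Put $J(m):=\{i\mid\chi_m(\theta^{\La_i})=0\}$. Replace $m$ by an element of its double coset, for the corresponding pair of groups, for which $J:=J(m)$ is minimal. Let $\Ga:=\sum_{i\notin J}\La_i$. After multiplication by an element of $T$ we have $\chi_m(\theta^\Ga)=1$.

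By (\ref{theta}) and Theorem \ref{kos} (b), there are $u_1,u_2\in U_f^-$ with $mv_\Ga=u_1v_\Ga$ and $m^tv_\Ga=u_2v_\Ga$. By Theorem \ref{kos} (c), we can take $u_1\in U^-$ if $m\in M$, and $u_2\in U^-$ if $m\in M^t$. Replacing $m$ by $u_1^{-1}m(u_2^t)^{-1}$ changes neither the double coset nor $J(m)$. So we may assume $mv_\Ga=m^tv_\Ga=v_\Ga$. Proposition \ref{levi} then gives $m_J\in\Omega_J$.

For $w,w'\in W_J$ the element $m':=n_w^{-1}mn_{w'}$ fixes $v_\Ga$. Hence $J(m')\subseteq J$, and by minimality $J(m')=J$. This means
\[\phi_{w\La_j}(mv_{w'\La_j})=0\quad\mbox{for all }j\in J,\ w,w'\in W_J.\]
By (\ref{weyl}), $\U_Jv_{\La_j}$ is the Weyl module of $\U_J$ with highest weight $\La_j$. Thus $m_J$ satisfies the hypothesis of Proposition \ref{base} for the index set $J$. It follows that $J$ is special and $m\in Te(J)$.

For $J\ne\emptyset$ the idempotent $e(J)$ is zero on $V(\rho)$. This gives the unit groups and their openness. The density was noted in Section \ref{pre}.\qed

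\subsection{The Lie algebra}
\begin{Theorem}\label{lie} We have $Lie(M)=\g_f$ and $Lie(M\cap M^t)=\g$.
\end{Theorem}

\Proof First note that
\begin{equation}\label{inj}
\n^-\to V(\rho),\quad y\mapsto yv_\rho,\quad\mbox{is injective.}
\end{equation}
Indeed, if $yv_\rho=0$ then $y$ kills $v_\rho^{\otimes n}$. By Theorem \ref{mat} (b) it kills every $v_{n\rho}$, so $y=0$ by (\ref{weyl}).

The elements of $\g_f$, resp. $\g$, define elements of the two Lie algebras. Conversely, let $x\in Lie(M)$. Then $f_{\xi v}\mapsto\xi(xv)$ is a derivation of $\A$ at the unit. By (\ref{loc}) it extends uniquely to $C=S\otimes S\otimes\F[P]$. Hence there are unique $x_\pm\in\n_f^\pm$ and $h\in\h$ such that $x=x_-+h+x_+$ as maps $V\to\widehat V$.

Since $xv_\rho\in V(\rho)$, almost all root components of $x_-$ kill $v_\rho$. By (\ref{inj}), $x_-\in\n^-$. If $x$ preserves the integrable duals, the same argument applies to $x^t$ and gives $x_+\in\n^+$.\qed

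\section{The Tannaka monoid of all integrable modules}\label{all}
In this section $\U$ acts on duals through the antipode.

\begin{Proposition}\label{cover} Every weight vector of an integrable module $V$ lies in the image of a morphism $V_1\otimes V_2^{(*)}\to V$ with $V_1$, $V_2$ in $\Oi$.
\end{Proposition}

\Proof Let $v\in V_\mu$. Choose $\La'\in P^+$ so large that $\La:=\mu+\La'\in P^+$, and that $e_i^{(n)}v=0$ for all $i$ and $n>\La'(h_i)$. Let $X:=(V(\La')^\vee)^{(*)}$. This is $V(\La')$ twisted by the Chevalley involution. By (\ref{weyl}) there is a $\U^+$-linear map $\tau:X\to V$ which sends the lowest weight generator to $v$. It has degree $\La$.

The homogeneous linear maps $X\to V$ span a module $\mathcal H$, and the evaluation ${\mathcal H}\otimes X\to V$ is a morphism. The vector $\tau\in{\mathcal H}_\La$ is killed by all $e_i^{(n)}$, $n>0$.

Fix $i$. The module $X$ is the union of its finite-dimensional $\U_{\{i\}}$-submodules $X'$. Each $Hom(X',V)$ is a rational $SL_2$-module, in which $\tau|_{X'}$ is zero or a highest weight vector. Therefore $f_i^{(n)}\tau=0$ for $n>\La(h_i)$. So $v_\La\mapsto\tau$ defines a morphism $V(\La)\to{\mathcal H}$, and $v$ lies in the image of $V(\La)\otimes X\to V$.\qed

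\begin{Theorem}\label{conj} Let $\mathcal C$ be a category as in Section \ref{pre} which contains $V^{(*)}$ for all $V$ in $\Oi$. For either choice of duals, its Tannaka monoid is $G$, and its Lie algebra is $\g$.

In particular this holds for the category of all integrable modules with their full duals, and for the category of integrable modules with point separating integrable duals. In the notation of \cite{M4}, $M_{rr}=M_{drr}=G$ and $Lie(M_{rr})=Lie(M_{drr})=\g$.
\end{Theorem}

\Proof Both $G$ and $\g$ act faithfully and preserve the duals. Let $m$ be in the Tannaka monoid. For $V$ in $\Oi$ the pairing $V^{(*)}\otimes V\to\F$ is a morphism of $\mathcal C$, so
\[(m\xi)(mv)=\xi(v)\quad\mbox{for all }\xi\in V^{(*)},\ v\in V.\]
Thus $m$ is injective on $V(\rho)$. By Theorem \ref{main} it acts on $\Oi$ as an element $g\in G_f$. The formula now reads $\xi\circ g^{-1}=m\xi\in V^{(*)}$. Hence $g^{-1}\in M\cap M^t$, and Theorem \ref{main} gives $g\in G$.

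The elements $m$ and $g$ agree on all $V$ in $\Oi$ and on their duals $V^{(*)}$, hence on tensor products of these. By Proposition \ref{cover} they agree on every object of $\mathcal C$.

An element $x$ of the Lie algebra satisfies $x\xi=-\xi\circ x_V$. Its restriction to $\Oi$ therefore preserves the integrable duals. By Theorem \ref{lie} this restriction is given by an element of $\g$. As before, the two agree on all of $\mathcal C$.\qed

\section{The reconstruction over commutative rings}\label{rings}
Define ${\mathcal O}_\Z$ like $\Oi$, using $\U_\Z$-modules whose weight spaces are free of finite rank. For a commutative ring $K$, let ${\bf G}_f(K)$ be the group of $K$-linear tensor automorphisms of the functor $V\mapsto V\otimes K$ on ${\mathcal O}_\Z$. This defines a Zariski sheaf. Put $U_f^-(K):=Hom(S_\Z,K)$, and let ${\bf B}_f$ be the affine group scheme $T\ltimes U_f^+$.

The equalities (\ref{gen}) hold over $\Z$, since they hold modulo every prime. In particular $R_{\rho,\Z}$ generates $S_\Z$. The proof of (\ref{loc}) also applies over $\Z$.

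For a word $\bi$ let $\X_\bi:={\rm Proj}\bigoplus_n\pi_\bi(R_{n\rho,\Z})$. This is a Schubert scheme: the closure in $\mathbb P(V_\Z(\rho))$ of the Schubert variety $G_{i_1}\cdots G_{i_r}[v_\rho]$ over $\Q$. Let $\X$ be the union of the $\X_\bi$. We have $G_i(K)\X_\bi(K)\subseteq\X_{(i,\bi)}(K)$, because this holds over $\Q$ and the schemes are flat over $\Z$.

The reduction to Artinian rings in the next proof follows an idea which G. Faltings \cite{F} used for loop groups.

\begin{Theorem}\label{ind} The map $m\mapsto[mv_\rho]$ makes ${\bf G}_f$ a Zariski locally trivial principal ${\bf B}_f$-bundle over $\X$. In particular ${\bf G}_f$ is an ind-scheme.
\end{Theorem}

\Proof (a) Let $x\in V_\Z(\rho)\otimes K$ be unimodular, and suppose that it extends to a homomorphism $\bigoplus_nR_{n\rho,\Z}\to K$. This applies to $x=mv_\rho$. We show $[x]\in\X(K)$, that is, the homomorphism kills the ideal of some $\X_\bi$.

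We may assume $K$ finitely generated. By primary decomposition it embeds into a finite product of Artinian local rings. Since words can be concatenated, we may assume $K$ Artinian and local. Apply Theorem \ref{kos} (c) to the residue field, and lift. We obtain
\begin{equation}\label{art}
[x]=g[uv_\rho],
\end{equation}
where $g$ is a product of elements of the root groups of the $G_i(K)$, and $u\in U_f^-(K)$ is trivial modulo the maximal ideal.

The homomorphism $u$ maps the elements of $R_{\rho,\Z}$ of positive depth into this nilpotent ideal. It kills those of large depth, because $uv_\rho\in V_\Z(\rho)\otimes K$. As $R_{\rho,\Z}$ generates $S_\Z$, it kills all elements of $S_\Z$ of large depth. So it kills some $\ker\pi_\bi$. Thus $[uv_\rho]$, and with it $[x]$, lies in $\X(K)$.

(b) A point of $\X_\bi(K)$ at which $\phi_\rho$ is invertible equals $[uv_\rho]$ for a unique $u\in U_f^-(K)$, and $u$ kills $\ker\pi_\bi$. Let $V$ be in ${\mathcal O}_\Z$ and $v\in V$. Only finitely many vectors $f_{i_1}^{(n_1)}\cdots f_{i_r}^{(n_r)}v$ are non-zero. So for $\xi$ in almost all dual weight spaces, the form $y\mapsto\xi(yv)$ lies in $\ker\pi_\bi$. Hence $u$ preserves $V\otimes K$.

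Using the reversed word, so does $u^{-1}$. Thus $u\in{\bf G}_f(K)$, and we have a section over the open set $\phi_\rho\neq0$. By Theorem \ref{kos} (a), the translates of this set under the $n_w$ cover $\X$.

(c) Suppose $m\in{\bf G}_f(K)$ fixes $[v_\rho]$. Then $\chi_m(\theta^\rho)$ is invertible. By (\ref{loc}), $m=ub$ with unique $u\in U_f^-(K)$ and $b\in{\bf B}_f(K)$. We get $uv_\rho=v_\rho$, so $u=1$. The stabilizer of $[v_\rho]$ is therefore ${\bf B}_f$.\qed

\begin{Remark} Mathieu's group ind-scheme is the union of the affinizations of the twisted products of the minimal parabolic group schemes. It is a Zariski locally trivial ${\bf B}_f$-bundle over $\X$; see \cite{Ma2}, and also \cite{R}, \cite{BV}. The actions of the minimal parabolics on ${\mathcal O}_\Z$ define a morphism from it to ${\bf G}_f$. This is a morphism of principal bundles over $\X$, hence an isomorphism.
\end{Remark}

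\begin{Corollary} The ind-schemes $\X$ and ${\bf G}_f$ are formally smooth over $\Z$.
\end{Corollary}

\Proof The coordinate ring of ${\bf B}_f$ is a localized polynomial ring, and formal smoothness of a morphism of schemes is Zariski local on the target (a consequence of \cite{RG}). So it suffices to treat $\X$.

Let $\mathfrak a\subseteq K$ be an ideal of square zero, and $\bar x\in\X(K/\mathfrak a)$. We may assume $K$ finitely generated. If $\bar x$ lifts on the members of a finite open cover, these lifts lie in one $\X_\bi$. The lifts to $\X_\bi$ then form a torsor under a quasi-coherent sheaf on an affine scheme, so a global lift exists. We may therefore work locally, and assume $\bar x=[\bar uv_\rho]$ as in part (b) of the last proof.

Call an element of $\prod_\la V_\Z(\rho)_\la\otimes K$ {\it finite} if almost all its components vanish. Lift $\bar u$ to $u\in U_f^-(K)$, and lift $\bar uv_\rho$ to a finite element $x_0$. Then $z:=u^{-1}x_0-v_\rho$ has coefficients in $\mathfrak a$. The lifts of $\bar u$ are the elements $u(1+y)$ with $y\in\prod_\beta(\n_\Z^-)_\beta\otimes\mathfrak a$, and
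\[u(1+y)v_\rho=x_0+\bar u\,(yv_\rho-z).\]
By parts (a) and (b) of the last proof, $\bar x$ lifts exactly if $yv_\rho-z$ is finite for some $y$.

Since (\ref{inj}) holds over every field, $\n_\Z^-v_\rho$ has a graded complement in $V_\Z(\rho)$. The condition says that the projection of $z$ to this complement is finite. This can be tested after embedding $K$ into a finite product of Artinian local rings. So we may assume $K$ Artinian and local.

Then $\bar x$ has the form (\ref{art}). The factor in $U_f^-$ has only finitely many non-zero coordinates $t_b$, and these are nilpotent. Lifting them, and lifting the factors of $g$, gives a lift of $\bar x$.\qed

\end{document}
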